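\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{A Whitney embedding theorem for star products\\ and Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every deformation quantization of a manifold $M$ of dimension $m\ge2$ is a noncommutative submanifold of a deformation quantization of $\RR^n$, with $n=m^2+m+1$. The vanishing ideal of $M$ is a two-sided ideal of the ambient algebra, the quotient is the given algebra, all derivations of the quotient lift, and Hermitian products extend to Hermitian ones. In particular, every Poisson manifold is a closed Poisson submanifold of some Poisson structure on $\RR^n$. If $M$ is compact, its star products extend to any manifold that contains $M$ with codimension at least $m^2$. The quadratic growth of $n$ cannot be avoided: for large $m$ there are Poisson manifolds that require $n>(m-2)^2/8$, and a quadratic bound holds even for smooth projective varieties. For a symplectic star product we find a necessary and sufficient condition, involving only the normal bundle, for it to extend to a neighbourhood of $M$.
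\end{abstract}

\section{Introduction}

By Whitney's theorem every manifold of dimension $m$ is a closed submanifold of $\RR^{2m+1}$, so nothing is lost by doing differential geometry inside Euclidean spaces. In algebraic terms, let $\X(M)$ be the algebra of smooth complex functions on $M$. Then $\X(M)=\X(\RR^n)/\C$, where $\C$ is the ideal of functions vanishing on $M$, and every derivation of the quotient lifts to $\X(\RR^n)$. Masson \cite{Masson} took these two properties as the definition of a submanifold in noncommutative geometry; see also \cite{DAndrea}.

In deformation quantization \cite{BFFLS,Kontsevich} the pointwise product is replaced by a star product on $\X(M)[[\nu]]$. We denote the resulting algebra by $\X_\star(M)$. Fiore and Weber \cite{FW} use Whitney's theorem to motivate the study of deformations of the form
\be\label{quot}
\X_\star(M)=\X_{\tilde\star}(\RR^n)\,/\,\C[[\nu]],
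\ee
where $\tilde\star$ is a star product on (an open subset of) $\RR^n$. They construct such pairs when $M$ is a regular level set and both products come from a Drinfel'd twist based on vector fields tangent to all the level sets. Both hypotheses are restrictive. A regular level set is stably parallelizable, which excludes $\CC P^2$. The symplectic $2$-sphere and the symplectic surfaces of genus $g>1$ have no twist star product \cite{BEWW}. Moreover, Whitney's theorem itself says nothing about the products. So the question remains: which noncommutative spaces $\X_\star(M)$ are submanifolds of a noncommutative $\RR^n$?

In this paper we show that all of them are.

\begin{theorem}\label{main}
Let $\star$ be a star product on a manifold $M$ of dimension $m\ge2$, and let $n=m^2+m+1$. There are a closed embedding $M\subset\RR^n$ and a star product $\tilde\star$ on $\RR^n$ such that
\be\label{ext}
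(f\,\tilde\star\, g)|_M=f|_M\star g|_M\qquad\text{for all }f,g .
\ee
Thus (\ref{quot}) holds. Every derivation of $\X_\star(M)$ lifts to a derivation of $\X_{\tilde\star}(\RR^n)$, and $\tilde\star$ is Hermitian if $\star$ is. If $M$ is compact, one can take any $n\ge m^2+m$ and any embedding, and $\tilde\star$ can be chosen to be the pointwise product outside a given neighbourhood of $M$.
\end{theorem}

For compact $M$, the space $\RR^n$ may be replaced by any manifold of the same dimension (Theorem \ref{global}). The semiclassical limit is a statement of Poisson geometry which, to our knowledge, is also new.

\begin{theorem}\label{poisson}
Every Poisson manifold of dimension $m\ge 2$ is a closed Poisson submanifold of $\RR^{m^2+m+1}$, for a suitable Poisson structure on the latter. Every compact one is a Poisson submanifold of a compactly supported Poisson structure on $\RR^{m^2+m}$.
\end{theorem}

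In particular, every connected symplectic manifold is a closed symplectic leaf in a Euclidean space. Whitney's bound is linear in $m$, whereas ours is quadratic. This is the true order of growth.

\begin{theorem}\label{lower}
\ (a) For every $m\ge68$ there is a Poisson manifold $M$ of dimension $m$ that can be a closed Poisson submanifold of a Poisson structure on $\RR^n$ only if $n>(m-2)^2/8$.

(b) For every $m\ge128$ divisible by $8$ there is a smooth complex projective variety $M$ of real dimension $m$ which, with any symplectic form, can be a Poisson submanifold of a Poisson structure on $\RR^n$ only if $n\ge m+m(m+4)/32$.

The same inequalities hold if some star product algebra on $\RR^n$ has a surjective $\CC[[\nu]]$-linear homomorphism onto a deformation quantization of $M$.
\end{theorem}

Theorem \ref{main} is proved in three steps. First, a computation in $K$-theory shows that \emph{every} real vector bundle of rank at least $m^2$ over $M$ is the adjoint bundle of a principal bundle with compact structure group. The normal bundle thus becomes a bundle of duals of Lie algebras. Second, we couple the given star product to the enveloping algebras of the fibres, and obtain an extension to a neighbourhood of $M$. Third, we switch off the deformation away from $M$ by means of a central function.

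The second step builds on earlier work. Its classical limit is Sternberg's minimal coupling \cite{Sternberg}. This was developed around symplectic leaves by Vorobjev \cite{Vorobjev}, and around Poisson submanifolds by Fernandes and M\u{a}rcu\c{t} \cite{FM}. Kravchenko \cite{Kravchenko} quantized the coupling when base and fibre are symplectic, and modules associated with principal bundles were quantized over an arbitrary base in \cite{BNWW}. Our construction is of Fedosov type \cite{Fedosov}, with jets in place of the Weyl bundle as in \cite{CFT}. It is close in spirit to \v{S}evera's quantization of Poisson families \cite{Severa}. Applying Kontsevich's theorem to the classical coupling would not suffice: his formula need not respect a Poisson submanifold, even a point \cite{Willwacher}, and we have to recover a prescribed product on $M$. The third step is a quantum version of multiplying a Poisson structure by a Casimir function, a device used by Cavalcanti and M\u{a}rcu\c{t} \cite{CM}. For obstructions to tangential star products see \cite{CGR}, and for the local embedding problem for singular Poisson spaces see \cite{McMillan}.

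The paper is organized as follows. Section \ref{Preli} fixes the notation and recalls the fibrewise star product on a bundle of duals of Lie algebras. Section \ref{Extension} carries out the three steps and proves Theorems \ref{main} and \ref{poisson}. Section \ref{Examples} gives examples, the criterion for symplectic star products, and the proof of Theorem \ref{lower}. Section \ref{Outlook} lists some open questions. Two auxiliary propositions are proved in the appendix.

\section{Preliminaries}\label{Preli}

\subsection{Star products and their extensions}

Manifolds are Hausdorff, second countable and without boundary. Differential operators have locally finite order. Repeated indices are summed. A \emph{star product} on $M$ is an associative $\CC[[\nu]]$-bilinear product
\[
f\star g=fg+\sum_{l\ge1}\nu^lB_l(f,g)
\]
on $\X(M)[[\nu]]$, with unit $1$ and bidifferential $B_l$. Its \emph{bracket} is defined by $f\star g-g\star f=i\nu\{f,g\}+O(\nu^2)$. This is a Poisson bracket, in general a complex one. The product is \emph{Hermitian} if $\overline{f\star g}=\bar g\star\bar f$, where $\bar\nu=\nu$; its bracket is then real. Poisson manifolds are understood to be real. Every Poisson structure is the bracket of a star product \cite{Kontsevich}.

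Derivations are assumed to be $\CC[[\nu]]$-linear. The coefficients of a derivation $Y=\sum\nu^lY_l$ of $\X_\star(M)$ are differential operators. Indeed, by induction $Y_l(fg)-fY_l(g)-Y_l(f)g$ is bidifferential. If $g$ vanishes near $x$, choosing $f$ with $f(x)=1$ and $fg=0$ gives $Y_l(g)(x)=0$. So $Y_l$ is local, and Peetre's theorem applies.

Let $M$ be a closed submanifold of $N$. A star product $\tilde\star$ on $N$ \emph{extends} $\star$ if (\ref{ext}) holds. Since restriction is surjective, $\C[[\nu]]$ is then a two-sided ideal with quotient $\X_\star(M)$. We call the extension \emph{full} if for every derivation $Y$ of $\X_\star(M)$ there is a derivation $\tilde Y$ of $\X_{\tilde\star}(N)$ with $(\tilde Yf)|_M=Y(f|_M)$. This is Masson's condition.

We shall use two standard facts about the stable range \cite{Husemoller}. Suppose that $M$ has the homotopy type of a CW complex of dimension $d$. Then every class of rank $r\ge d$ in $KO(M)$, and every class of rank $r\ge d/2$ in $K(M)$, is the class of a vector bundle. Also, stably isomorphic real bundles of rank $r>d$ are isomorphic.

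\subsection{Coupling data and the fibrewise star product}\label{Coupling}

Let $p:V\to M$ be a real vector bundle and $L=V^*\otimes\CC$. We regard sections of $L$ as fibrewise linear functions on $V$, and $M$ as the zero section. A \emph{coupling datum} for $V$ consists of a smooth fibrewise complex Lie bracket on $L$, a connection $\nabla$ on $L$, and an $L$-valued $2$-form $\Omega$, such that
\be\label{datum}
\nabla[s,t]=[\nabla s,t]+[s,\nabla t],\qquad \nabla^2=\ad_\Omega,\qquad\nabla\Omega=0 .
\ee
These are the data of a transitive Lie algebroid with isotropy bundle $L$ and a chosen splitting \cite{Mackenzie}. In base coordinates $x^i$ and linear fibre coordinates $\xi_a$, the connection acts on all of $\X(V)$ through the vector fields $\nabla_i=\partial_{x^i}+\Gamma_{ia}^b\xi_b\partial_{\xi_a}$. These are tangent to $M$. Likewise $\ad_s$ acts as a vertical vector field, and $\nabla^2=\ad_\Omega$ holds on $\X(V)$.

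The datum is \emph{real} if it is the complexification of one on $V^*$. It is \emph{of compact type} if it is real and there is a fibrewise positive definite quadratic function $c$ on $V$ with
\be\label{casimir}
\nabla c=0,\qquad \ad_sc=0\quad\text{for all }s .
\ee
For example, let $E$ be a Euclidean vector bundle with a metric connection. Then $V^*=\so(E)\cong\Lambda^2E$ has a datum of compact type, where $\Omega$ is the curvature and $c$ comes from the trace form. A trivial bundle has one with zero bracket and $\Omega=0$. Direct sums of such data are again of compact type.

By symmetrization we identify the polynomials on $V_x$, with coefficients in $\CC[\nu]$, with the enveloping algebra of $(L_x[\nu],\,i\nu[\,\cdot,\cdot\,])$. The resulting product $*$ is Gutt's star product \cite{Gutt}. It is determined by the Baker--Campbell--Hausdorff series:
\[
e^s*e^t=\exp\Big(s+t+\frac{i\nu}2[s,t]+\dots\Big).
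\]
This formula shows that its coefficients are bidifferential operators, polynomial in $\xi$ and in the structure constants. So $*$ is a star product on $V$ that differentiates only along the fibres. The formula also gives the first of the properties
\be\label{gutt}
\begin{gathered}
(f*g)|_M=f|_M\,g|_M,\qquad s*f-f*s=i\nu\,\ad_sf,\\
\nabla_i(f*g)=\nabla_if*g+f*\nabla_ig .
\end{gathered}
\ee
The other two hold for fibrewise polynomials, because symmetrization commutes with derivations of the Lie bracket. They then hold in general, being identities between differential operators. In the same way, $*$ is Hermitian for a real datum, and any $c$ satisfying (\ref{casimir}) is central for $*$.

\section{Extending star products from submanifolds}\label{Extension}

\subsection{Normal bundles of large rank}

\begin{prop}\label{adjoint}
Let $\dim M=m\ge2$ and let $V$ be a real vector bundle over $M$ of rank $r\ge m^2$. There are real bundles $E_1,E_2$, of ranks $m+1$ and $m$, such that
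\[
V\cong\Lambda^2E_1\oplus\Lambda^2E_2\oplus\RR^{r-m^2}.
\]
In particular, $V$ has a coupling datum of compact type.
\end{prop}

\begin{proof}
We may assume that $M$ is connected. The bundle $V$ is pulled back from a finite-dimensional Grassmannian. Classes of rank zero on a compact connected space are nilpotent \cite[Ch.~II, \S5]{Karoubi}, so $v=[V]-r\in KO(M)$ is nilpotent. The equation
\[
u+u^2=v
\]
has the solution $u=v-v^2+2v^3-5v^4+\dots$ in $\mathbb{Z}[[v]]$. This is a finite sum in $KO(M)$, and has rank zero. Choose bundles $E_0,E_2$ of rank $m$ with $[E_0]=m+u$ and $[E_2]=m-u$.

The bundle $E_0\oplus E_2$ is stably trivial of rank $2m>m$, hence trivial. Therefore $\Lambda^2E_0\oplus\Lambda^2E_2\oplus(E_0\otimes E_2)$ is trivial of rank $2m^2-m$. As $[E_0\otimes E_2]=m^2-u^2$, we get
\[
[\Lambda^2E_0]+[\Lambda^2E_2]=m^2-m+u^2 .
\]
Set $E_1=E_0\oplus\RR$, so that $\Lambda^2E_1=\Lambda^2E_0\oplus E_0$. Then
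\[
[\Lambda^2E_1]+[\Lambda^2E_2]=m^2+u+u^2=m^2+v .
\]
The two bundles in the statement are thus stably isomorphic. They have rank $r>m$, so they are isomorphic.
\end{proof}

\subsection{Extension to a neighbourhood}\label{Local}

\begin{prop}\label{local}
Let $V\to M$ have a coupling datum. Then every star product $\star$ on $M$ has a full extension $\star'$ to an open neighbourhood $W$ of $M$ in $V$, with the following properties.
\begin{enumerate}
\item[(i)] If the datum is real and $\star$ is Hermitian, or has a real bracket, then the same is true of $\star'$.
\item[(ii)] A quadratic function $c$ satisfying (\ref{casimir}) is central for $\star'$, and the lifted derivations can be chosen to annihilate it.
\end{enumerate}
\end{prop}

The proof occupies the rest of this subsection. We realize $\X(W)[[\nu]]$ as the algebra of flat sections of a connection.

\subsubsection{The neighbourhood and an auxiliary algebra}

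Write $\pi^{ij}=\{x^i,x^j\}$ and $\Omega=\frac12\Omega_{ij}\,dx^i\wedge dx^j$. The $\Omega_{ij}$ are functions on $V$ that vanish on $M$. Let $W\supset M$ be the open set where all eigenvalues of the matrix $\Omega\pi$ have modulus less than $1$. On $W$ we define tensors
\[
S=(1+\Omega\pi)^{1/2},\qquad a=-(1+S)^{-1}\Omega
\]
by their power series, which have real coefficients. The matrix $S$ is invertible. The matrix $a$ vanishes on $M$, and it is antisymmetric because each $(\Omega\pi)^k\Omega$ is. Since $\Omega\pi=(S+1)(S-1)$, we have
\be\label{aS}
1-a\pi=S,\qquad \Omega+2a-a\pi a=\Omega+(1+S)a=0 .
\ee

We denote points of $W\times M$ by $(w,z)$, and put $x=p(w)$. Let $\circ$ be the star product on $W\times M$ that acts as $*$ in $w$ and as $\star$ in $z$. Consider forms $b_{i_1\dots i_q}(w,z)\,dx^{i_1}\wedge\dots\wedge dx^{i_q}$. Since $\circ$ is linear over functions of $x$, it extends to such forms, the $dx^i$ being multiplied by the wedge product. The operator $\nabla=dx^i\wedge\nabla_i$, acting at fixed $z$, is a graded derivation of $\circ$. We set
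\[
\lb b,b'\rb=\frac1{i\nu}\big(b\circ b'-(-1)^{|b||b'|}\,b'\circ b\big)=\{b,b'\}+O(\nu).
\]
This is a graded Lie bracket. By (\ref{datum}) and (\ref{gutt}),
\be\label{curv}
\nabla^2=\lb\Omega,\cdot\,\rb,\qquad\nabla\Omega=0 .
\ee

All these operations are given by differential operators, so they act on Taylor series along the graph $\{z=x\}$. Fix a Riemannian metric on $M$ and write $z=\exp_x(y)$. The Taylor series of $q$-forms then make up the space
\[
\B^q=\prod_{k\ge0}\Gamma\big(W,\,p^*(\mathrm{Sym}^kT^*M\otimes\Lambda^qT^*M)\otimes\CC\big).
\]
We call $k$, the degree in $y$, simply the \emph{degree}. Let $\B=\bigoplus_q\B^q$, and let $\B_{\ge k}$ consist of the series with no terms of degree less than $k$. Let $\sigma:\B\to\X(W)$ be the projection onto the component with $k=q=0$.

Put $\delta=dx^i\wedge\partial_{y^i}$ and $P(b,b')=\pi^{ij}(x)\,\partial_{y^i}b\wedge\partial_{y^j}b'$. On the graph we have $\partial y/\partial z=1$ and $\partial y/\partial x=-1$. The bracket of $*$ does not differentiate in $y$. Hence, for $b\in\B_{\ge k}$ and $b'\in\B_{\ge l}$,
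\be\label{est}
\begin{gathered}
\nabla b+\delta b\in\B_{\ge k},\qquad P(b,b')\in\B_{\ge k+l-2},\\
\{b,b'\}-P(b,b')\in\B_{\ge k+l-1}.
\end{gathered}
\ee

Finally, let $\rho$ be the restriction of a series to $M\times M\subset W\times M$. Its kernel $\I\subset\B$ consists of the series whose coefficients vanish on $M$. By (\ref{gutt}), and because the $\nabla_i$ are tangent to $M$,
\be\label{rho}
\rho(b\circ b')=\rho b\star\rho b',\qquad \rho\nabla=d_x\,\rho ,
\ee
where $\star$ acts in $z$. So $\I[[\nu]]$ is stable under $\nabla$, and it is an ideal both for $\circ$ and for $\lb\cdot,\cdot\rb$. It contains $\Omega$.

\subsubsection{A flat connection}

For $\gamma\in\B^1[[\nu]]$ we set
\[
D_\gamma=\nabla+\lb\gamma,\cdot\,\rb,\qquad R(\gamma)=\Omega+\nabla\gamma+\tfrac12\lb\gamma,\gamma\rb .
\]
From (\ref{curv}) and the Jacobi identity we obtain
\be\label{bianchi}
\begin{gathered}
D_\gamma^2=\lb R(\gamma),\cdot\,\rb,\qquad D_\gamma R(\gamma)=0,\\
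R(\gamma+u)=R(\gamma)+D_\gamma u+\tfrac12\lb u,u\rb .
\end{gathered}
\ee
The same identities hold for the classical versions $D^0_\gamma$ and $R^0(\gamma)$, which are defined with $\{\cdot,\cdot\}$. We look for $\gamma\in\I^1[[\nu]]$ with $R(\gamma)=0$.

The term of degree one is $\gamma_1=a_{ik}\,y^kdx^i\in\I^1$. By (\ref{est}) and (\ref{aS}), the component of degree zero of $R^0(\gamma_1)$ is
\[
\Omega-\delta\gamma_1+\tfrac12P(\gamma_1,\gamma_1)=\tfrac12(\Omega+2a-a\pi a)_{ij}\,dx^i\wedge dx^j=0 .
\]
Moreover $\delta-P(\gamma_1,\cdot\,)=\delta_S$, where $\delta_S=\theta^l\wedge\partial_{y^l}$ and $\theta^l=S_i{}^l\,dx^i$. By (\ref{est}), if $\gamma-\gamma_1\in\B^1_{\ge2}$ then
\be\label{leading}
D^0_\gamma=-\delta_S+(\text{an operator preserving each }\B_{\ge k}).
\ee

Since $S$ is invertible, the $\theta^l$ form a coframe and $\delta_S$ is a Koszul differential. Let $\iota_l$ be contraction with the dual frame. On $q$-forms of degree $k$ put $\kappa=(k+q)^{-1}y^l\iota_l$, with $\kappa=0$ if $k=q=0$. This operator is globally defined and $\X(W)$-linear, so it preserves $\I$. It raises the degree by one and satisfies
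\be\label{koszul}
\delta_S\kappa+\kappa\delta_S=1-\sigma,\qquad\kappa^2=0,\qquad\sigma\kappa=0 .
\ee
Fedosov's iteration takes the following form, which we prove in the appendix.

\begin{prop}\label{fedosov}
Let $D=-\delta_S+\Theta$ be a $\CC[[\nu]]$-linear operator on $\B[[\nu]]$ that maps $q$-forms to $(q+1)$-forms and preserves $\I[[\nu]]$. Assume that $D^2=0$ and that, modulo $\nu$, $\Theta$ preserves each $\B_{\ge k}$. Then $1-\kappa\Theta$ is invertible, and:
\begin{enumerate}
\item[(a)] if $b\in\I^{q+1}[[\nu]]$, $q\geq0$, and $Db=0$, then $b=Du$ with $u=-(1-\kappa\Theta)^{-1}\kappa b\in\I^q[[\nu]]$;
\item[(b)] $\sigma$ is a bijection from $\B^0[[\nu]]\cap\ker D$ onto $\X(W)[[\nu]]$, with inverse $\tau=(1-\kappa\Theta)^{-1}$.
\end{enumerate}
\end{prop}

We first solve the classical equation, by induction on the degree. Suppose that $\gamma=\gamma_1+\dots+\gamma_k\in\I^1$, with $\gamma_j$ of degree $j$, satisfies $R^0(\gamma)\in\B_{\ge k}$. We have checked this for $k=1$. Let $r\in\I^2$ be the component of degree $k$ of $R^0(\gamma)$. The identity $D^0_\gamma R^0(\gamma)=0$ and (\ref{leading}) give $\delta_Sr=0$. So $\gamma_{k+1}=\kappa r\in\I^1$ satisfies $\delta_S\gamma_{k+1}=r$. As $\{\gamma_{k+1},\gamma_{k+1}\}\in\B_{\ge2k}\subset\B_{\ge k+1}$, equations (\ref{bianchi}) and (\ref{leading}) give $R^0(\gamma+\gamma_{k+1})\in\B_{\ge k+1}$. In the limit we obtain $\gamma^{(0)}\in\I^1$ with $R^0(\gamma^{(0)})=0$. Proposition \ref{fedosov} applies to $D^0:=D^0_{\gamma^{(0)}}$.

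We now correct $\gamma^{(0)}$ order by order in $\nu$. Suppose that $\gamma\in\I^1[[\nu]]$ equals $\gamma^{(0)}$ modulo $\nu$, and that $R(\gamma)=\nu^lr+O(\nu^{l+1})$ with $l\ge1$. Then $r\in\I^2$, and $D^0r=0$ by (\ref{bianchi}). Proposition \ref{fedosov}(a) gives $u\in\I^1$ with $D^0u=r$. By (\ref{bianchi}), $R(\gamma-\nu^lu)=O(\nu^{l+1})$. In the limit we obtain
\[
\gamma\in\I^1[[\nu]],\qquad R(\gamma)=0 .
\]
From now on $D=D_\gamma$. It is a derivation of $\circ$, and it satisfies the hypotheses of Proposition \ref{fedosov}.

\subsubsection{The extended product}

The kernel of $D$ in $\B^0[[\nu]]$ is a subalgebra. Hence
\[
f\star'g=\sigma(\tau f\circ\tau g)
\]
is an associative product on $\X(W)[[\nu]]$. It has unit $1$, and it is pointwise modulo $\nu$.

It is also bidifferential. Write $\Theta=\Theta_0+\nu\Theta'$ and $A=\sum_k(\kappa\Theta_0)^k$, so that $\tau=\sum_k(\nu A\kappa\Theta')^kA$. The operator $\kappa\Theta_0$ raises the degree. Over a relatively compact subset of $W$, each coefficient of $\Theta'$ is a differential operator of finite order, and so lowers the degree by a bounded amount. Thus the coefficient of $\nu^ly^\alpha$ in $\tau f$ is locally a finite sum of differential operators applied to $f$. Each coefficient of $f\star'g$ involves, locally, only finitely many of these. So $\star'$ is a star product.

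\emph{It extends $\star$.} Since $\rho\gamma=0$, equation (\ref{rho}) gives $d_x\,\rho\tau f=\rho D\tau f=0$. A Taylor series along the diagonal of $M\times M$ that is annihilated by $d_x$ is the Taylor series of a function of $z$ alone, namely of its own restriction to the diagonal. Hence $\rho\tau f$ is the Taylor series of $f|_M(z)$. By (\ref{rho}), $(f\star'g)|_M=f|_M\star g|_M$.

\emph{The extension is full.} Let $Y$ be a derivation of $\X_\star(M)$, and let it act on $\B[[\nu]]$ through the variable $z$. It is a derivation of $\circ$ that commutes with $\nabla$ and $\rho$, and it annihilates everything that is independent of $z$, in particular $\Omega$. Applying $Y$ to $R(\gamma)=0$ gives $D(Y\gamma)=0$. By Proposition \ref{fedosov}(a), $Y\gamma=Du$ with $u\in\I^0[[\nu]]$. The derivation $\hat Y=Y+\lb u,\cdot\,\rb$ commutes with $D$, because
\[
[\hat Y,D]=\lb Y\gamma,\cdot\,\rb-\lb Du,\cdot\,\rb=0 .
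\]
Therefore $Y'=\sigma\hat Y\tau$ is a derivation of $\star'$. Since $\rho u=0$, we have $(Y'f)|_M=Y(f|_M)$.

\emph{Property (i).} Let the datum be real. If $\star$ is Hermitian, so is $\circ$, and $\lb\cdot,\cdot\rb$ commutes with complex conjugation. So do $\nabla$ and $\kappa$, and $a$ is real. Hence the $\gamma$ constructed above is real, $\tau$ commutes with conjugation, and $\star'$ is Hermitian. If we only know that $\pi$ is real, the same argument applies modulo $\nu$. This suffices, since the bracket of $\star'$ is $\sigma\{\tau f,\tau g\}$ modulo $\nu$.

\emph{Property (ii).} The function $c$ is central for $*$ and independent of $z$, so it is central for $\circ$. Also $\nabla c=0$. Thus $Dc=0$, $\tau c=c$ and $\hat Yc=0$. So $c$ is central for $\star'$ and $Y'c=0$. This completes the proof of Proposition \ref{local}. \hfill$\Box$

\subsection{Extension to the ambient manifold}

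A Poisson structure can be cut off by multiplying it by a function of a Casimir. In the appendix we prove the following analogue for star products.

\begin{prop}\label{cutoff}
Let $\star$ be a star product on a manifold $U$, and let $c$ be a real smooth function that is central for $\star$. There is a star product $\star^\chi$ on $U$ that equals $\star$ on $\{|c|<1\}$ and is pointwise on $\{|c|>2\}$. If $\star$ is Hermitian, or has a real bracket, the same is true of $\star^\chi$. For every derivation $Y$ of $\star$ with $Yc=0$, there is a derivation of $\star^\chi$ that equals $Y$ on $\{|c|<1\}$ and vanishes on $\{|c|>2\}$.
\end{prop}

\begin{theorem}\label{global}
Let $M\subset N$ be a closed submanifold whose normal bundle $V$ has a coupling datum, and let $\star$ be a star product on $M$.
\begin{enumerate}
\item[(a)] The product $\star$ has a full extension from $M=M\times\{0\}$ to $N\times\RR$.
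\item[(b)] If $M$ is compact and the datum is of compact type, $\star$ has a full extension to $N$ that is pointwise outside a given neighbourhood of $M$.
\end{enumerate}
If the datum is real and $\star$ is Hermitian, or has a real bracket, the same is true of these extensions. A datum of compact type exists whenever $m=\dim M\ge2$ and $\dim N\ge m^2+m$.
\end{theorem}

\begin{proof}
The last sentence is Proposition \ref{adjoint}. We identify $V$ with a tubular neighbourhood of $M$ in $N$, and take $W$ and $\star'$ from Proposition \ref{local}.

(b) Multiply the quadratic function $c$ by a constant so large that the compact set $\{c\le2\}$ lies in $W$ and in the given neighbourhood. By Proposition \ref{local}(ii), we can apply Proposition \ref{cutoff} to $(W,\star',c)$ and to the lifted derivations. The resulting product is unchanged near $M$ and is pointwise outside a compact subset of $W$. We extend it to $N$ by the pointwise product, and extend the derivations by zero.

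(a) Choose a smooth $\phi:N\to[0,1]$ with $\phi=1$ on $M$ and $W':=\{\phi>0\}\subset W$. On $U=W'\times\RR$, with points $(w,s)$, put
\[
c(w,s)=s+1-1/\phi(w).
\]
Then $(w,c)$ is a diffeomorphism $U\to W'\times\RR$. Let $\star'$ and the lifted derivations act on $U$ through the variable $w$, at fixed $c$. Then $c$ is central and is annihilated by these derivations. Since $c=0$ on $M\times\{0\}$, we have a full extension of $\star$ to $U$. Now apply Proposition \ref{cutoff}. On $\{|c|\le2\}$ we have $1/\phi(w)\le s+3$, so this set is closed in $N\times\RR$. We can therefore extend the product by the pointwise one, and the derivations by zero.

The reality statements follow from Propositions \ref{local}(i) and \ref{cutoff}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{poisson}]
For $m\ge2$ we have $m^2+m\ge2m+1$, so $M$ has a closed embedding in $\RR^{m^2+m}$. Theorem \ref{main} now follows from parts (a) and (b) of Theorem \ref{global}. Given a Poisson structure on $M$, choose a star product with this bracket. The bracket of its extension is real, and by (\ref{ext}) it has $M$ as a Poisson submanifold. This proves Theorem \ref{poisson}.
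\end{proof}

\section{Examples and lower bounds}\label{Examples}

\subsection{Small codimension}

Trivial bundles have data of compact type. So if $M\subset\RR^n$ is a compact regular level set, as in \cite{FW}, every star product on $M$ has a full extension to the same $\RR^n$. This includes the quantized symplectic surfaces of every genus in $\RR^3$.

An oriented Euclidean bundle $V$ of rank $3$ is isomorphic to $\so(V)$. The complex projective plane lies in a $7$-sphere of traceless Hermitian $3\times3$ matrices, and hence embeds in $\RR^7$. So every star product on $\CC P^2$ has a full extension to $\RR^7$, although $\CC P^2$ is not a regular level set in any Euclidean space.

\subsection{The obstruction for symplectic submanifolds}

The first statement below is the familiar description of the first jet of a Poisson structure along a symplectic leaf \cite{Vorobjev}.

\begin{theorem}\label{criterion}
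Let $M\subset N$ be a closed submanifold with normal bundle $V$. If $M$ is a Poisson submanifold for a real or complex Poisson bracket on $N$, and the induced bracket is non-degenerate, then $V$ has a coupling datum.

Consequently, a star product on $M$ with non-degenerate bracket extends to a neighbourhood of $M$ if and only if $V$ has a coupling datum. In that case every star product on $M$ has a full extension to a neighbourhood.
\end{theorem}

\begin{proof}
The cotangent Lie algebroid of $N$, with $[df,dg]=d\{f,g\}$ and anchor $df\mapsto\{f,\cdot\,\}$, restricts to a complex Lie algebroid structure on $T^*N|_M\otimes\CC$. By non-degeneracy, its anchor maps onto $TM\otimes\CC$ with kernel $L=V^*\otimes\CC$. So $L$ has a fibrewise Lie bracket. Choose a splitting $\lambda$ of the anchor and set
\[
\nabla_Zs=[\lambda Z,s],\qquad\Omega(Z,Z')=[\lambda Z,\lambda Z']-\lambda[Z,Z'] .
\]
The three equations (\ref{datum}) are the Jacobi identity for triples containing, respectively, one, two and three elements of the image of $\lambda$. The remaining statements follow from this and Proposition \ref{local}.
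\end{proof}

We call a cohomology class \emph{indecomposable} if it is not a sum of products of two classes of positive degree. Let $\ch_j\in H^{2j}(M,\CC)$ denote the components of the Chern character.

\begin{prop}\label{rank}
Let $M$ be connected and simply connected, let $V$ have a coupling datum, and let $L=V^*\otimes\CC$. If $\ch_j(L)$ is indecomposable for some $j>30$, then $\operatorname{rank}V\ge j(j+1)/2$.
\end{prop}

\begin{proof}
We use the Chern--Weil homomorphism of the datum. Let $\mathfrak l$ be one fibre of $L$. Parallel transport preserves the bracket, so the $\ad$-invariant polynomials of a given degree on the fibres of $L$ form a vector bundle with a connection. This connection is flat, because $\nabla^2=\ad_\Omega$. As $M$ is simply connected, every invariant polynomial $q$ on $\mathfrak l$ extends uniquely to a parallel section. The form $q(\Omega)$ is closed since $\nabla\Omega=0$. We obtain an algebra homomorphism
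\[
\mathrm{cw}:\CC[\mathfrak l]^{\mathfrak l}\to H^{\rm even}(M,\CC)
\]
that doubles degrees. For $t_j(s)=\operatorname{tr}(\ad_s^j)$, the class $\mathrm{cw}(t_j)=[\operatorname{tr}(\nabla^2)^j]$ is a nonzero multiple of $\ch_j(L)$.

Let $\mathfrak r$ be the image of $\mathfrak l$ in the direct sum of the composition factors of its adjoint representation. It has a faithful semisimple representation, so it is reductive \cite[Ch.~I, \S6.4]{Bourbaki}. The polynomial $t_j$ is the pull-back of an invariant polynomial on $\mathfrak r$. By Chevalley's theorem, $\CC[\mathfrak r]^{\mathfrak r}$ is generated by linear forms on the centre and by the basic invariants of the simple factors. For a simple Lie algebra with Coxeter number $h$, these have degree at most $h$, and the dimension is $h+1$ times the rank \cite[Ch.~V, \S6; Ch.~VIII, \S8]{Bourbaki}.

If every simple factor of $\mathfrak r$ had $h<j$, then $\mathrm{cw}(t_j)$ would be decomposable. So some factor has $h\ge j>30$. The exceptional Lie algebras have $h\le30$, so this factor is classical, and its rank is at least $h/2$. Therefore $\operatorname{rank}V=\dim\mathfrak l\ge\dim\mathfrak r\ge j(j+1)/2$.
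\end{proof}

\subsection{A family of open symplectic manifolds}

We prove Theorem \ref{lower}(a). Let $k\ge16$. By Bott periodicity there is a complex bundle $\eta$ over $S^{4k}$ with $\ch_{2k}(\eta)\ne0$. The stable homotopy group $\pi^s_{4k-1}$ is finite. So, after replacing $\eta$ by a multiple, we may assume that its sphere bundle is stably fibre homotopy trivial. We pull $\eta$ back to the stably parallelizable manifold $S^{4k}\times S^3$.

We use Browder's theorem \cite[Ch.~II, \S3]{Browder}: if $Q$ is a simply connected finite Poincar\'e complex of odd dimension at least $5$, and $\eta$ is a vector bundle reduction of its Spivak normal fibration, then there are a closed smooth manifold $Z$ and a homotopy equivalence $h:Z\to Q$ such that $h^*\eta$ is the stable normal bundle of $Z$. Apply this to $Q=S^{4k}\times S^3$ and put $M_k=Z\times\RR$.

The manifold $M_k$ has dimension $4k+4$ and the homotopy type of a complex of dimension $4k+3$. Its stable tangent bundle $-h^*\eta$ is complex. By the stable range facts, $TM_k$ underlies a complex bundle of rank $2k+2$. An open almost complex manifold has a symplectic form, by Gromov's theorem \cite[\S10.2]{EM}. We fix one on $M_k$.

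Let $V$ be the normal bundle of any embedding $M_k\subset\RR^n$. Then $\ch_{2k}(V^*\otimes\CC)=2h^*\ch_{2k}(\eta)\neq0$. This class is indecomposable, because $M_k$ has the cohomology ring of $S^{4k}\times S^3$. If $M_k$ is a closed Poisson submanifold, Theorem \ref{criterion} and Proposition \ref{rank} give
\[
n\ge4k+4+k(2k+1)=\frac{(4k+5)^2+7}8 .
\]
Given $m\ge68$, take $k=\lfloor m/4\rfloor-1$ and $M=M_k\times\RR^{m-4k-4}$, with the zero bracket on the second factor. Then $M_k\times\{0\}$ is a closed Poisson submanifold of $M$, and $4k+5\ge m-2$. This proves (a).

\subsection{A family of projective varieties}

We prove Theorem \ref{lower}(b). Put $j=m/4$, an even integer with $j\ge32$. Let $G$ be the Grassmannian of $j$-planes in $\CC^{2j+1}$, with tautological bundle $E$. In degrees at most $2j$, the ring $H^*(G,\CC)$ is freely generated by $\ch_1(E),\dots,\ch_j(E)$. So $\ch_j(E)$ is indecomposable. Since $TG=E^*\otimes(\CC^{2j+1}/E)$ and $j$ is even,
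\[
\ch_j(TG)\equiv(j+1)\,\ch_j(E^*)-j\,\ch_j(E)=\ch_j(E)
\]
modulo decomposable classes.

Let $M\subset G$ be a transverse intersection of hyperplanes in the Pl\"ucker embedding, of complex dimension $2j$. By the Lefschetz hyperplane theorem, $M$ is connected and simply connected, and $H^i(G,\CC)\to H^i(M,\CC)$ is bijective for $i<2j$ and injective for $i=2j$. Hence indecomposable classes of degree $2j$ remain indecomposable on $M$. The normal bundle of $M$ in $G$ is a sum of line bundles, so its $\ch_j$ is decomposable. It follows that $\ch_j(TM)$ is indecomposable, where $TM$ is the holomorphic tangent bundle.

For any embedding $M\subset\RR^n$ we have $\ch_j(V^*\otimes\CC)=-2\,\ch_j(TM)$. If $M$ is a Poisson submanifold with non-degenerate bracket, Theorem \ref{criterion} and Proposition \ref{rank} give $n-m\ge j(j+1)/2=m(m+4)/32$. This proves (b).

It remains to prove the last sentence of Theorem \ref{lower}. A surjective homomorphism $\X_{\tilde\star}(\RR^n)\to\X_\star(M)$ reduces modulo $\nu$ to a surjective homomorphism $\X(\RR^n)\to\X(M)$ that preserves the brackets. This maps real functions to real functions, since they are characterized by the invertibility of $f-\lambda$ for all non-real $\lambda$. So it is the pull-back by a closed embedding \cite[\S3.2]{DAndrea}. The arguments above apply, because Theorem \ref{criterion} allows a complex ambient bracket. \hfill$\Box$

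\section{Outlook and final remarks}\label{Outlook}

Let $n(m)$ be the least $n$ such that every star product algebra on an $m$-manifold is a quotient of one on $\RR^n$. We have shown that
\[
\frac{(m-2)^2}8<n(m)\le m^2+m+1\qquad(m\ge68),
\]
and the same bounds hold for Poisson submanifolds. We have not determined the leading constant. For a symplectic star product, Theorems \ref{global}(a) and \ref{criterion} reduce the problem to topology. If $n_0$ is the least dimension of a closed Euclidean embedding of $M$ whose normal bundle has a coupling datum, then the embedding dimension of the star product is $n_0$ or $n_0+1$.

For compact $M$, Theorem \ref{main} applies to any embedding of large enough codimension, in particular to a Nash embedding. So a Riemannian metric and a star product on $M$ can be induced from $\RR^n$ by one and the same embedding.

The ambient product depends on $(M,\star)$, and we do not claim that it is induced by a twist. It would be interesting to know which twist star products are quotients of twist star products on $\RR^n$, since the Riemannian geometry of \cite{FW} is developed in that setting. We also do not know whether the extra factor $\RR$ in Theorem \ref{global}(a) is needed for non-compact $M$ and data of compact type. Finally, our cut-off has no holomorphic or algebraic counterpart, so the proof does not cover Stein or affine Poisson varieties.

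\section{Appendix}

\subsection{Proof of Proposition \ref{fedosov}}

Modulo $\nu$, the operator $\kappa\Theta$ raises the degree. So $1-\kappa\Theta$ is invertible modulo $\nu$ by the geometric series, and hence invertible. The inverse preserves $\I[[\nu]]$, because $\kappa$ and $\Theta$ do.

We first note that
\be\label{unique}
De=0,\quad\kappa e=0,\quad\sigma e=0\qquad\Longrightarrow\qquad e=0 .
\ee
Indeed, (\ref{koszul}) gives $e=\kappa\delta_Se=\kappa\Theta e$.

Now let $b\in\B^{q+1}[[\nu]]$ with $Db=0$. Let $f\in\X(W)[[\nu]]$, with $f=0$ if $q>0$. Put $u=(1-\kappa\Theta)^{-1}(f-\kappa b)$, that is,
\[
u=f-\kappa b+\kappa\Theta u .
\]
Then $\kappa u=0$ and $\sigma u=f$, so $\kappa\delta_Su=u-f$ by (\ref{koszul}). The element $e=Du-b$ satisfies $De=0$, $\sigma e=0$ and
\[
\kappa e=-(u-f)+\kappa\Theta u-\kappa b=0 .
\]
By (\ref{unique}), $Du=b$. Taking $f=0$ proves (a). Taking $b=0$ shows that $D\tau f=0$ and $\sigma\tau f=f$. Since $\kappa$ vanishes on $\B^0$, (\ref{unique}) shows that $\sigma$ is injective on $\B^0[[\nu]]\cap\ker D$. This proves (b). \hfill$\Box$

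\subsection{Proof of Proposition \ref{cutoff}}

Choose a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. On $U\times\RR$, with points $(w,t)$, define
\[
F\bullet G=FG+\sum_{l\ge1}\nu^l\chi(t)^lB_l(F,G),
\]
where the coefficients $B_l$ of $\star$ act in $w$. For each $t$ this is $\star$ with $\nu$ replaced by $\chi(t)\nu$, so it is a star product. The function $e=t-c(w)$ is central for it. We shall divide by the ideal that $e$ generates.

Write $e\bullet G=eG-\nu KG$, where $KG=\sum_{l\ge1}\nu^{l-1}\chi^lB_l(c,G)$. By Hadamard's lemma, every $F$ is uniquely of the form $F=\iota F+e\,HF$ with $\iota F$ independent of $t$, namely
\[
\iota F(w)=F(w,c(w)),\qquad HF(w,t)=\int_0^1(\partial_tF)\big(w,\,c(w)+s\,e(w,t)\big)\,ds .
\]
For $f$ independent of $t$, the equation $F=f+e\bullet G$ is thus equivalent to $f=\iota F'$ and $G=HF'$, where $F'=F+\nu KG$. These equations have a unique solution, given by $F'=(1-\nu KH)^{-1}F$. Hence
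\be\label{split}
\X(U\times\RR)[[\nu]]=\X(U)[[\nu]]\ \oplus\ e\bullet\X(U\times\RR)[[\nu]],
\ee
and the projection onto the first summand is $\Pi=\iota(1-\nu KH)^{-1}$. The second summand is a two-sided ideal, so
\[
f\star^\chi g=\Pi(f\bullet g)
\]
is an associative unital product on $\X(U)[[\nu]]$. It is pointwise modulo $\nu$.

In the coordinates $(w,e)$, the operator $H$ shifts the Taylor coefficients along $\{e=0\}$ by one. So each coefficient of $\Pi$ is a differential operator followed by restriction to $\{e=0\}$, and $\star^\chi$ is bidifferential. If $|c(w)|<1$, then $f\bullet g=f\star g$ near $(w,c(w))$. If $|c(w)|>2$, then $f\bullet g=fg$ near that point. Since $\Pi$ is local and fixes series that are independent of $t$, the product $\star^\chi$ has the required form on both sets.

The bracket of $\star^\chi$ is $\chi(c)\{\cdot,\cdot\}$, which is real if $\{\cdot,\cdot\}$ is. If $\star$ is Hermitian, so is $\bullet$. As $e$ is real and central, conjugation then preserves both summands of (\ref{split}), and $\star^\chi$ is Hermitian.

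Finally, let $Y=\sum\nu^lY_l$ be a derivation of $\star$ with $Yc=0$. Then $Y^\bullet=\sum\nu^l\chi(t)^{l+1}Y_l$ is a derivation of $\bullet$ that annihilates $e$. It therefore induces a derivation $\Pi Y^\bullet$ of $\star^\chi$. By the locality of $\Pi$, this equals $Y$ on $\{|c|<1\}$ and vanishes on $\{|c|>2\}$. \hfill$\Box$

\end{document}
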